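# Local martingale numéraires: one-sided density bounds, genericity and sharp limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kabanov, Kardaras and Song proved that a semimartingale market without arbitrage of the first kind has a local martingale numéraire under some $Q\sim P$ arbitrarily close to $P$ in total variation. We show that one can require $dQ/dP\ge 1-\varepsilon$ almost surely, and that no superlinear moment of $dQ/dP$ can be guaranteed. The measures admitting a local martingale numéraire form a dense $G_\delta$ set, so one measure serves countably many markets at once. We characterise the markets in which every equivalent measure works, and the utility functions to which the theorem extends. The main tool is a domination theorem: every supermartingale deflator is dominated, up to a factor arbitrarily close to one, by a local martingale deflator.

## 1. Setting and results

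A *market* is a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t)_{t\le T},P)$ satisfying the usual conditions, with $T<\infty$, together with an arbitrary $\mathbb R^d$-valued semimartingale $S$. Let $\mathcal X$ be the set of nonnegative processes $1+H\cdot S$. Let $\mathcal X_>$ consist of those $X\in\mathcal X$ with $X>0$ and $X_->0$. Condition NA$_1$ says that $\{X_T:X\in\mathcal X\}$ is bounded in probability.

A strictly positive càdlàg adapted process $Y$ with $EY_0<\infty$ is a *supermartingale deflator* if $YX$ is a supermartingale for all $X\in\mathcal X$. A process $V\in\mathcal X_>$ is a *supermartingale numéraire* if $1/V$ is such a deflator. *Local martingale* deflators and numéraires are defined in the same way.

Let $\mathcal Q$ be the set of probabilities $Q\sim P$, with the total variation metric. For $\varepsilon\in(0,1)$ put
$$\mathcal Q_\varepsilon=\{Q\in\mathcal Q:\ dQ/dP\ge1-\varepsilon\},$$
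$$\mathcal G=\{Q\in\mathcal Q:\ \text{a local martingale numéraire exists under }Q\}.$$

### Previous results

Karatzas and Kardaras [KK] showed that NA$_1$ is equivalent to the existence of a supermartingale numéraire. It is unique, and we denote the one under $Q$ by $V^Q$. Equivalence with the existence of a local martingale deflator is due to Kardaras [Kar] for $d=1$ and to Takaoka and Schweizer [TS] in general; see also [So].

The strongest result I know on local martingale numéraires is that of Kabanov, Kardaras and Song [KKS1, KKS2], which extends [Kar]:

> Under NA$_1$, the set $\mathcal G$ is dense in $\mathcal Q$, and the measures $Q\in\mathcal G$ approximating $P$ can be chosen with $V^Q=V^P$. If the Lévy measures of $S$ have finite support, then $P\in\mathcal G$.

Three other lines of work are related.

- Choulli and Schweizer [CS] study the local integrability of $\sigma$-martingale densities.
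- Lower bounds for martingale measure densities, up to a normalising constant, are studied by abstract duality in [RS] and in finite discrete time in [Rok].
- In utility maximisation, the dual optimiser is a local martingale for continuous prices [LZ], but need not be one when there are jumps [KS].

### New results

**Theorem 1.** *NA$_1$ holds if and only if $\mathcal G\cap\mathcal Q_\varepsilon\neq\emptyset$ for every $\varepsilon\in(0,1)$. In that case $Q\in\mathcal G\cap\mathcal Q_\varepsilon$ can be chosen with $V^Q=V^P$.*

Every $Q\in\mathcal Q_\varepsilon$ satisfies $\sup_F|Q(F)-P(F)|\le\varepsilon$, so this contains the approximation theorem above. It also gives $Q(F)\ge(1-\varepsilon)P(F)$ for every event $F$, however rare, and $E\log(dP/dQ)\le-\log(1-\varepsilon)$. Closeness in total variation gives neither.

The proof in [KKS1] uses the density of $\sigma$-martingale measures among separating measures [DS, Kab]. That step has no one-sided version. In a one-period market with a Cauchy increment, $P$ is separating, but no $Q\in\mathcal Q_\varepsilon$ is a $\sigma$-martingale measure. We use the following result instead.

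**Theorem 2 (domination).** *Let $Y$ be a supermartingale deflator and $\varepsilon\in(0,1)$. There is a strictly positive adapted càdlàg process $G$ of finite variation, with $G_0=1$ and*
$$G_t\ge(1-\varepsilon)G_s\qquad(0\le s\le t\le T),\tag{1}$$
*such that $Z=GY$ is a local martingale deflator. If $X\in\mathcal X_>$ and $YX$ is a martingale, then $ZX$ is a martingale.*

There is no comparable control from above.

**Theorem 3 (sharpness).** *Let $\phi:(0,\infty)\to[0,\infty)$ be convex with $\phi(1)=0$.*

1. *If $\lim_{z\to\infty}\phi(z)/z<\infty$, then $\inf_{Q\in\mathcal G}E\phi(dQ/dP)=0$ in every market satisfying NA$_1$.*
2. *Otherwise there is a market with one bounded asset and an equivalent martingale measure in which $E\phi(dQ/dP)=\infty$ for all $Q\in\mathcal G$.*

**Theorem 4 (genericity).** *Under NA$_1$, the set $\mathcal G$ is a dense $G_\delta$ in the Baire space $\mathcal Q$, and $\mathcal G\cap\mathcal Q_\varepsilon$ is a dense $G_\delta$ in $\mathcal Q_\varepsilon$.*

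*Consequently, given countably many NA$_1$ markets on $(\Omega,\mathcal F,P)$, each with its own assets, filtration and horizon, there is a single $Q\in\mathcal Q_\varepsilon$ under which each has a local martingale numéraire.*

The next theorem replaces the finite-support condition by a necessary and sufficient one. Let $A$ be a bounded predictable increasing process with respect to which the characteristics of $S$ are absolutely continuous [JS, II.2.9]. Write the compensator of the jump measure as $K_{\omega,t}(dx)\,dA_t$. Put $\lambda=P\otimes dA$ and
$$D_{\omega,t}=\{v\in\mathbb R^d:\ \langle v,x\rangle>-1\ \text{ for }K_{\omega,t}\text{-a.e. }x\}.$$

**Theorem 5 (when every measure works).** *Under NA$_1$ the following are equivalent.*

- *(a) $\mathcal G=\mathcal Q$.*
- *(b) For all $X,V\in\mathcal X_>$ there is a finite-valued predictable process $\Pi$ with $X\le\Pi V$.*
- *(c) For $\lambda$-a.e. $(\omega,t)$, the convex set $D_{\omega,t}$ is relatively open.*

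For example, (c) holds if the closed convex hull of $\operatorname{supp}K\cup\{0\}$ is a polytope whose nonzero vertices are atoms of $K$. The rest of $K$ is arbitrary and may have infinite mass.

Finally, let $U:(0,\infty)\to\mathbb R$ be concave and $C^1$, with $U'>0$ and $U'(0+)=\infty$. Call $V\in\mathcal X_>$ *$U$-optimal under $Q$* if it satisfies the first-order condition
$$E_Q[U'(V_T)X_T]\le E_Q[U'(V_T)V_T]<\infty\qquad\text{for all }X\in\mathcal X .$$
Its *dual process* is $Y^{Q,V}_t=E_Q[U'(V_T)V_T\mid\mathcal F_t]/V_t$. Under the hypotheses of [KS] these are the usual primal and dual optimisers. For $U=\log$ they are $V^Q$ and $1/V^Q$.

**Theorem 6 (general utilities).** *The following are equivalent.*

- *(a) $\liminf_{x\to\infty}xU'(x)>0$.*
- *(b) In every market, if $V$ is $U$-optimal under $P$ and $\varepsilon\in(0,1)$, there is $Q\in\mathcal Q_\varepsilon$ under which $V$ is still $U$-optimal and $Y^{Q,V}$ is a local martingale deflator.*
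- *(c) In every market with a $U$-optimal process under $P$, every neighbourhood of $P$ in $\mathcal Q$ contains a measure under which some $U$-optimal process has a local martingale deflator as its dual process.*

Thus Theorem 1 extends to $U(x)=x^p/p$ for $0<p<1$. For $p<0$ even the total variation statement is false.

## 2. Tools

We write $|\cdot|$ for the $\ell^1$ norm, $\langle\cdot,\cdot\rangle$ for the scalar product, $\mathcal E$ for the stochastic exponential and $\mathcal P$ for the predictable $\sigma$-field. Besides standard stochastic calculus and measurable selection, we use three known results.

**(F1)** ([KK], in the form stated in [KKS1].) NA$_1$, the existence of a supermartingale deflator, and the existence of a supermartingale numéraire are equivalent.

**(F2)** ([DMW], one period.) Let $\xi$ be a finite-dimensional random vector on a probability space, and let $\mathcal B$ be a sub-$\sigma$-field. Suppose that $\langle h,\xi\rangle\ge0$ a.s. implies $\langle h,\xi\rangle=0$ a.s. for every $\mathcal B$-measurable $h$. Then there is a bounded random variable $q>0$ such that $q\xi$ is integrable and $E[q\xi\mid\mathcal B]=0$.

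**(F3)** ([AS, Kal].) Let $M\ge0$ be a semimartingale with $EM_0<\infty$, and let $\kappa$ be predictable with values in $(0,1]$. If $\kappa\cdot M$ is a local martingale, so is $M$. If $\kappa\cdot M$ is a local supermartingale, then $M$ is a supermartingale.

### A finite basis of wealth processes

Say that a pair $(\theta,\kappa)$ of predictable processes *represents* a semimartingale $X$ in terms of a vector semimartingale $\mathbf X$ if $0<\kappa\le1$, the process $\kappa\theta$ is locally bounded, and
$$\langle\theta,\mathbf X_-\rangle=X_-,\qquad \kappa\cdot X=(\kappa\theta)\cdot\mathbf X .$$
Comparing jumps gives $\Delta X=\langle\theta,\Delta\mathbf X\rangle$, hence $X=\langle\theta,\mathbf X\rangle$. For every semimartingale $Y$, integration by parts gives
$$\kappa\cdot(YX)=(\kappa X_-)\cdot Y+Y_-\cdot(\kappa\cdot X)+[Y,\kappa\cdot X]=(\kappa\theta)\cdot(Y\mathbf X).\tag{2}$$

**Lemma 7.** *There is $\mathbf X=(X^0,\dots,X^d)\in\mathcal X_>^{d+1}$, with $X^0=1$, in terms of which every $X\in\mathcal X$ can be represented.*

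*Proof.* Let $\mathcal H$ be the set of predictable $\mathbb R^d$-valued $f$ with $|f|\le1$ and $\langle f,\Delta S\rangle\ge-1/2$. It is stable under pasting along countable predictable partitions.

The functional $\int\operatorname{rank}(f^1,\dots,f^d)\,d\lambda$ attains its supremum on $\mathcal H^d$. Indeed, take a maximising sequence of tuples, and at each $(\omega,t)$ use the first tuple whose rank there is largest. Fix a maximiser $(f^1,\dots,f^d)$.

Every $f\in\mathcal H$ lies $\lambda$-a.e. in the span of $f^1,\dots,f^d$. On the predictable set where it does not, the rank is less than $d$. Replacing there the first redundant $f^i$ by $f$ raises the rank, so this set is $\lambda$-null.

Put $X^i=\mathcal E(f^i\cdot S)$ for $i\ge1$. If $X=1+H\cdot S\in\mathcal X$, then $\langle H,\Delta S\rangle\ge-X_-$, so $H/(1+|H|+2X_-)\in\mathcal H$. Hence $H=\sum_i\alpha^if^i$ $\lambda$-a.e., where $\alpha$ can be taken predictable by using the Moore–Penrose inverse. Set
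$$\theta^i=\alpha^i/X^i_-\quad(i\ge1),\qquad\theta^0=X_--\sum_i\alpha^i,\qquad\kappa=(1+|H|+|\alpha|+|\theta|)^{-1}.$$
Bounded integrands that agree $\lambda$-a.e. have the same integral against $S$. Therefore $(\theta,\kappa)$ represents $X$. ∎

Fix this $\mathbf X$, and put $X^*=|\mathbf X|/(d+1)\in\mathcal X_>$. The representations remain valid under every $Q\sim P$, and so does the next lemma.

**Lemma 8.** *(i) If $Z>0$, $EZ_0<\infty$ and $Z\mathbf X$ is a local martingale, then $Z$ is a local martingale deflator.*

*(ii) A supermartingale deflator $Y$ is a local martingale deflator if and only if $YX^*$ is a local martingale.*

*Proof.* Part (i) follows from (2) and (F3). For (ii), if $YX^*$ is a local martingale, the increasing Doob–Meyer parts of the supermartingales $YX^i$ sum to zero. So they all vanish, and (i) applies. The converse is immediate. ∎

### Perturbing a deflator

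Let $Y$ be a supermartingale deflator and $\varepsilon\in(0,1)$. Write the Doob–Meyer decomposition as
$$\mathbf N:=Y\mathbf X=\mathbf M-\mathbf C .$$
Here $\mathbf M$ is a local martingale, and the components of $\mathbf C$ are predictable, increasing, integrable and null at zero. Put
$$C=|\mathbf C|,\qquad B^0_t=C_t+\sum_{s\le t}|\Delta\mathbf X_s|^2,\qquad B_t=\varepsilon\int_{(0,t]}\frac{d(1-e^{-B^0_s})}{1+|\mathbf N_s|}.$$
Then $B$ is adapted and increasing with $B_T\le\varepsilon$. Pathwise, the measures $dB$ and $dB^0$ are equivalent.

Let $m=P\otimes dB$, a finite measure on the optional $\sigma$-field. The process $\mathbf N$ is $m$-integrable. We write $E_m[\,\cdot\mid\mathcal P]$ for conditional expectation under $m$.

Let $\widetilde B$ be the predictable compensator of $B$, so that $m=P\otimes d\widetilde B$ on $\mathcal P$. Since $P\otimes dC^i\ll m$ for each $i$, there is a predictable $m$-integrable vector process $c\ge0$ with $\mathbf C=\int c\,d\widetilde B$.

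**Lemma 9.** *Let $w\ge-1$ be optional, with $w\mathbf N$ $m$-integrable. Then $G=\mathcal E(\int w\,dB)$ is strictly positive, has finite variation and satisfies (1). Moreover,*
$$G\mathbf N-\int G_-\big(E_m[w\mathbf N\mid\mathcal P]-c\big)\,d\widetilde B$$
*is a local martingale.*

*Proof.* The strictly positive supermartingale $N^0=Y$ has paths bounded away from zero. Hence $\int_0^T|w|\,dB<\infty$ a.s., and $G$ is well defined and of finite variation. Let $B^c$ be the continuous part of $B$. Since $w\ge-1$,
$$\frac{G_t}{G_s}\ge e^{-(B^c_t-B^c_s)}\prod_{s<u\le t}(1-\Delta B_u)\ge1-(B_t-B_s)\ge1-\varepsilon .$$

The process $\mathbf L=\int w\mathbf N\,dB-\int E_m[w\mathbf N\mid\mathcal P]\,d\widetilde B$ is adapted and has integrable variation. Testing against the predictable sets $F\times(s,t]$ with $F\in\mathcal F_s$ shows that it is a martingale. Finally,
$$d(G\mathbf N)=G_-\,d\mathbf N+\mathbf N\,dG=G_-\Big(d\mathbf M+d\mathbf L+\big(E_m[w\mathbf N\mid\mathcal P]-c\big)\,d\widetilde B\Big).\qquad∎$$

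## 3. Proofs of Theorems 2 and 1

We keep the notation above. By Lemmas 8 and 9, we need an optional $w\ge-1$ with $w\mathbf N$ integrable and $E_m[w\mathbf N\mid\mathcal P]=c$. Removing a drift by solving a one-period problem is an idea from [DS] and [Kab]. Here the one-period problem is posed under $m$, and the pathwise bound $B_T\le\varepsilon$ produces (1).

If $m=0$, then $\mathbf C=0$ and $G=1$ works. Assume $m\ne0$.

**Step 1.** *If $h$ is predictable and $\langle h,\mathbf X\rangle\ge0$ $m$-a.e., then $\langle h,c\rangle\ge0$ $m$-a.e.*

We may assume $|h|\le1$. The hypothesis says that, almost surely, $\langle h,\mathbf X\rangle\ge0$ holds $dC$-a.e. and at every jump time of $\mathbf X$. Put $a=\langle h,\mathbf X_-\rangle$ and $\Gamma=\{a<0\}$.

We first show that $1_\Gamma\,dC=0$. On $\Gamma$ we have $\langle h,\Delta\mathbf X\rangle\ge-a>0$ $dC$-a.e. So $1_\Gamma\,dC$ is carried by the countably many jump times of $\mathbf X$, and is purely atomic.

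If this measure is not a.s. zero, the predictable set $\Gamma\cap\{\Delta C>0\}$ contains the graph of a predictable time $\tau$ with $P(\tau\le T)>0$. On $\{\tau\le T\}$ we have $\eta:=\langle h_\tau,\Delta\mathbf X_\tau\rangle>0$. Holding $nh$ at time $\tau$ only gives an element of $\mathcal X$ with terminal value $1+n\eta1_{\{\tau\le T\}}$. Thus $nE[Y_T\eta;\tau\le T]\le EY_0$ for all $n$, which is impossible.

Hence $c=0$ $m$-a.e. on $\Gamma$, and we may replace $h$ by $h1_{\Gamma^c}$. Now $a\ge0$ and $\langle h,\Delta\mathbf X\rangle\ge-a$ at all times. For $\delta>0$ it follows that
$$X=\mathcal E\Big(\frac h{a+\delta}\cdot\mathbf X\Big)\in\mathcal X_> .$$
This process is represented by $\kappa=1$ and $\theta=X_-(h+\delta e_0)/(a+\delta)$, where $e_0=(1,0,\dots,0)$. By (2),
$$YX=Y_0+\theta\cdot\mathbf M-\theta\cdot\mathbf C .$$
Since $YX$ is a supermartingale, $\theta\cdot\mathbf C$ is increasing. So $\langle h+\delta e_0,c\rangle\ge0$ $m$-a.e. Let $\delta\downarrow0$ along a sequence.

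**Step 2: construction of $w$.** Put $\bar{\mathbf N}=E_m[\mathbf N\mid\mathcal P]$. Equip $\Omega\times[0,T]\times\{0,1\}$ with the product of the normalised measure $m$ and a fair coin. Let $\mathcal B$ be the $\sigma$-field generated by $\mathcal P$, without the coin. Define
$$\xi=\mathbf N\ \text{ if the coin shows }1,\qquad \xi=-(\bar{\mathbf N}+c)\ \text{ if it shows }0.$$

Suppose $h$ is predictable and $\langle h,\xi\rangle\ge0$. Then, $m$-a.e.,
$$\langle h,\mathbf N\rangle\ge0,\qquad\langle h,\bar{\mathbf N}\rangle+\langle h,c\rangle\le0 .$$
The first inequality gives $\langle h,\bar{\mathbf N}\rangle\ge0$ and, by Step 1, $\langle h,c\rangle\ge0$. So both terms vanish. The nonnegative variable $\langle h,\mathbf N\rangle$ then has zero conditional mean and vanishes too. Thus $\langle h,\xi\rangle=0$.

By (F2) there are bounded optional processes $q_0,q_1>0$ with
$$E_m[q_1\mathbf N\mid\mathcal P]=E_m[q_0\mid\mathcal P]\,(\bar{\mathbf N}+c).$$
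Take a strictly positive version of $E_m[q_0\mid\mathcal P]$ and put $W=q_1/E_m[q_0\mid\mathcal P]$. Then $W\mathbf N\ge0$ has conditional mean $\bar{\mathbf N}+c$, so it is $m$-integrable. The process $w=W-1$ is as required. By Lemmas 9 and 8(i), $Z=GY$ is a local martingale deflator and (1) holds.

**Step 3: the martingale property.** Let $X\in\mathcal X_>$ be such that $YX$ is a martingale, and define $dR=Y_TX_T\,dP/EY_0$. Since $GYX$ is a $P$-local martingale, $G$ is a positive $R$-local martingale, so $E_RG_T\le1$. By (1), $\sup_tG_t\le G_T/(1-\varepsilon)$, which is $R$-integrable. Hence $G$ is an $R$-martingale and $ZX$ is a $P$-martingale. This proves Theorem 2. ∎

**Proof of Theorem 1.** Assume NA$_1$, and apply Theorem 2 with $Y=1/V^P$ and $X=V^P$. Then $G=ZV^P$ is a martingale, and $dQ=G_T\,dP$ defines $Q\in\mathcal Q_\varepsilon$. For every $X\in\mathcal X$, the process $GX/V^P$ is a $P$-local martingale, so $X/V^P$ is a $Q$-local martingale.

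Conversely, if $Q\in\mathcal G$, then NA$_1$ holds under $Q$ by (F1), and hence under $P$. ∎

## 4. Proof of Theorem 3

In case 1, $\phi$ is Lipschitz on $[1/2,\infty)$, with constant $L$ say. For $Q\in\mathcal Q_\varepsilon$ and $\varepsilon\le1/2$,
$$E\phi(dQ/dP)\le L\,E|dQ/dP-1|\le2L\varepsilon .$$
Theorem 1 completes this case.

For case 2, let $\Omega=\{(n,k):n,k\ge1\}\cup\{\infty\}$. Put $\sigma(n,k)=n$, $\sigma(\infty)=\infty$ and $t_n=T(1-2^{-n})$. Let $\mathcal F_t$ be generated by the points $(n,k)$ with $t_n\le t$. With $a_n=(1-2^{-n})^{-1}$, define
$$r_n=\begin{cases}a_n&\text{on }\{\sigma>n\},\\2^{-k}&\text{at }(n,k),\\1&\text{on }\{\sigma<n\},\end{cases}\qquad\qquad S_t=\prod_{t_n\le t}r_n .$$
Then $S$ is bounded, positive and of finite variation, with $S_0=1$. Let $P$ charge every point. The set $\mathcal G$ does not depend on which such $P$ is chosen.

There is an equivalent martingale measure. Given $\{\sigma\ge n\}$, assign probability $p_n2^{-k}$ to $(n,k)$, where $p_n=(a_n-1)/(a_n-1/3)\in(0,1)$. Then $r_n$ has conditional mean one. Since $\sum p_n<\infty$, the point $\infty$ also has positive mass.

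Now let $Q\in\mathcal G$ and $V=V^Q$. On the atom $F_n=\{\sigma\ge n\}$ of $\mathcal F_{t_n-}$ we have
$$v:=V_{t_n}/V_{t_n-}=1+h(r_n-1)$$
for a constant $h$. Positivity at all the points $(n,k)$ forces $h\le1$.

Since $1/V$ and $S/V$ are $Q$-local martingales, their jumps at $t_n$ have zero conditional mean on $F_n$. Hence $E_Q[(r_n-1)/v;F_n]=0$. On the other hand,
$$\frac{r_n-1}{v}-\Big(1-\frac1{r_n}\Big)=\frac{(1-h)(r_n-1)^2}{v\,r_n}\ge0 .$$
So $E_Q[1/r_n;F_n]\ge Q(F_n)$, and therefore
$$E_Q[1/r_n;\sigma=n]\ge Q(F_n)-(1-2^{-n})Q(F_{n+1})\ge2^{-n}Q(\sigma=\infty).$$
Put $\psi(n,k)=2^{n+k}$ and $\psi(\infty)=0$. Multiplying by $2^n$ and summing gives $E_Q\psi=\infty$ for every $Q\in\mathcal G$.

Since $\phi$ is superlinear, $\phi^*(y)=\sup_{z>0}(yz-\phi(z))$ is finite for $y\ge0$. As $\Omega$ is countable, we can choose $P$ with $E\phi^*(\psi)<\infty$. For $\zeta=dQ/dP$ with $Q\in\mathcal G$, the inequality $\zeta\psi\le\phi(\zeta)+\phi^*(\psi)$ gives $E\phi(\zeta)=\infty$. ∎

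## 5. Proof of Theorem 4

Identify measures with their densities in $L^1(P)$. The set $\mathcal Q_\varepsilon$ is closed in $L^1$, hence complete. On the closed set of all probability densities, the map $\zeta\mapsto P(\zeta=0)=\inf_kEe^{-k\zeta}$ is upper semicontinuous. Its zero set $\mathcal Q$ is therefore a $G_\delta$ in a complete metric space, and so is a Baire space.

**Continuity of the numéraire.** Let $\tau\le T$ be a stopping time, and let $Q,Q'\in\mathcal Q$ have densities $\zeta,\zeta'$. Put $\rho=V^{Q'}_\tau/V^Q_\tau$. Optional sampling gives $E[\zeta\rho]\le1$ and $E[\zeta'/\rho]\le1$. Hence
$$E\big[(\zeta\wedge\zeta')(\rho+\rho^{-1}-2)\big]\le2-2E[\zeta\wedge\zeta']=E|\zeta-\zeta'| .$$
Since $\zeta>0$, it follows that $V^{Q'}_\tau\to V^Q_\tau$ in probability as $Q'\to Q$. By Fatou's lemma, the function
$$\Psi_\tau(Q)=E_Q[X^*_\tau/V^Q_\tau]$$
is lower semicontinuous on $\mathcal Q$.

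**The $G_\delta$ property.** We claim that
$$\mathcal G=\bigcap_{k\ge1}\ \bigcup_{\tau:\,P(\tau<T)<1/k}\{Q\in\mathcal Q:\ \Psi_\tau(Q)>1-1/k\}.\tag{3}$$
The inclusion "$\subseteq$" follows by localising $X^*/V^Q$.

Conversely, let $Q$ belong to the right side, with corresponding stopping times $\tau_k$. Write the Doob–Meyer decomposition under $Q$ as $X^*/V^Q=M-C$. Since $M$ is a nonnegative local martingale, $E_QC_{\tau_k}\le1-\Psi_{\tau_k}(Q)<1/k$. Thus
$$E_Q[C_T\wedge1]\le1/k+Q(\tau_k<T)\to0 .$$
So $C=0$, and $Q\in\mathcal G$ by Lemma 8(ii). Each union in (3) is open, so $\mathcal G$ is a $G_\delta$.

**Density.** Theorem 1, applied at each point of $\mathcal Q$, shows that $\mathcal G$ is dense in $\mathcal Q$.

Now let $Q\in\mathcal Q_\varepsilon$ and $\delta\in(0,1)$. The measure $Q'=(1-\delta)Q+\delta P$ satisfies $Q'\ge(1-\varepsilon+\delta\varepsilon)P$. For any $\eta\in(0,1)$, Theorem 1 gives $Q''\in\mathcal G$ with $Q''\ge(1-\eta)Q'$. For small $\eta$ we have $Q''\in\mathcal Q_\varepsilon$, and its distance from $Q$ is at most $\delta+\eta$. So $\mathcal G\cap\mathcal Q_\varepsilon$ is dense in $\mathcal Q_\varepsilon$.

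The statement on countably many markets follows from Baire's theorem in $\mathcal Q_\varepsilon$. ∎

**Remark.** For a sequence of assets whose finite submarkets satisfy NA$_1$, Theorem 4 gives one measure under which every finite submarket has its own local martingale numéraire. A common deflator need not exist, as the following example in the spirit of [RS, CKT] shows.

Take one period, independent events $F_n$ with $P(F_n)=2^{-n}$, and $\Delta S^n=1_{F_n}-1_{F_n^c}$. A finite portfolio has nonnegative wealth only if $\sum|h_n|\le1$, so all such wealths are bounded by $2$. But $E[Z_T\Delta S^n]\to-EZ_T<0$ for every integrable $Z_T>0$.

## 6. Proof of Theorem 5

**(b) ⇒ (a).** Fix $Q\in\mathcal Q$. Put $V=V^Q$, and let $\rho=X^*/V=M-C$ be the Doob–Meyer decomposition under $Q$. Choose a predictable $\Pi\ge\rho\vee1$ and set $\delta=1/(2\Pi)$. Then $-\delta\Delta\rho\ge-1/2$, so $\rho'=\mathcal E(-\delta\cdot\rho)$ is strictly positive.

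The process $\rho'$ is represented in terms of $(1,\rho)$ by $\kappa=1$ and $\theta=\rho'_-\,(1+\delta\rho_-,\,-\delta)$. By (2), $V\rho'=1+\theta\cdot(V,X^*)\in\mathcal X$. Hence $\rho'$ is a $Q$-supermartingale. But its predictable finite variation part is the increasing process $(\rho'_-\delta)\cdot C$. So $C=0$, and $Q\in\mathcal G$ by Lemma 8(ii).

**(a) ⇒ (b).** Suppose (b) fails for a pair $(X,V)$. We construct $Q\notin\mathcal G$.

By Lemma 7, $X$ is bounded by a predictable multiple of $|\mathbf X|$. So $\rho=|\mathbf X|/V$ has no finite predictable upper bound. Let $(\theta,\kappa)$ represent $V$.

By Theorem 2 there is a local martingale deflator $Z$ with $Z_0=1$. Apply the construction preceding Lemma 9 to $Z$, with $\varepsilon=1/2$. Thus $\mathbf N=Z\mathbf X$ and $c=0$. Put
$$\Gamma=\bigcap_{k\ge1}\big\{E_m[1_{\{\rho>k\}}\mid\mathcal P]>0\big\}.$$

We have $m(\Gamma)>0$. Otherwise, let $k^*$ be the first $k$ for which the conditional expectation vanishes, with $k^*=1$ on $\Gamma$. Then $k^*$ is predictable and $\rho\le k^*$ $m$-a.e., hence at all jump times of $\mathbf X$. At all other times $V$ does not jump, so $\rho=\rho_-$. This gives the predictable bound $\rho\le k^*\vee\rho_-$, a contradiction.

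On $\Gamma$ define predictable vectors in the unit simplex by
$$u_k=\frac{E_m[\mathbf N1_{\{\rho>k\}}\mid\mathcal P]}{E_m[|\mathbf N|1_{\{\rho>k\}}\mid\mathcal P]} .$$
Let $u$ be their limit along a predictably chosen convergent subsequence (see [KSt]), and put $u=0$ off $\Gamma$. Since $\langle\theta,\mathbf N\rangle=ZV=|\mathbf N|/\rho$, we have $0\le\langle\theta,u_k\rangle\le1/k$. Hence, $m$-a.e.,
$$u\ge0,\qquad|u|=1_\Gamma,\qquad\langle\theta,u\rangle=0.\tag{4}$$
Also, for every predictable $h$,
$$\langle h,\mathbf N\rangle\ge0\ \ m\text{-a.e.}\quad\Longrightarrow\quad\langle h,u\rangle\ge0\ \ m\text{-a.e.},\tag{5}$$
because this holds for each $u_k$.

Let $\Sigma=E_m[\mathbf N\mathbf N^\top/|\mathbf N|\mid\mathcal P]$, and let $h$ be the orthogonal projection of $u$ on $\ker\Sigma$. Then $\langle h,\mathbf N\rangle=0$ $m$-a.e. Applying (5) to $\pm h$ gives $\langle h,u\rangle=0$, so $h=0$. Hence $u=\Sigma b$ for a predictable $b$. Put
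$$\beta=(1+|b|)^{-1},\qquad w=-\beta\,\langle b,\mathbf N\rangle/|\mathbf N| .$$
Then $|w|\le1$ and $E_m[w\mathbf N\mid\mathcal P]=-\beta u$.

Let $G$ be given by Lemma 9 and put $Y=GZ$. Then $Y\mathbf X+\int G_-\beta u\,d\widetilde B$ is a local martingale. If $(\theta',\kappa')$ represents $X'\in\mathcal X$, then (2) shows that
$$\kappa'\cdot(YX')+\int\kappa'G_-\beta\,\langle\theta',u\rangle\,d\widetilde B$$
is a local martingale. We draw three conclusions.

- $Y$ is a supermartingale deflator, by (5) and (F3).
- $YV$ is a local martingale, by (4) and (F3).
- $YX^*$ is not a local martingale, because $|u|=1_\Gamma$ and $m(\Gamma)>0$.

Choose a stopping time $\tau$ such that $(YV)^\tau$ is a martingale and $(YX^*)^\tau$ is not a local martingale. Put $dQ=Y_\tau V_\tau\,dP$. Both $(V^Q/V)^\tau$ and its reciprocal are $Q$-supermartingales starting at $1$. Since $x+1/x>2$ for positive $x\ne1$, both are identically $1$. Therefore $(X^*/V^Q)^\tau=(X^*/V)^\tau$, which is not a $Q$-local martingale. So $Q\notin\mathcal G$.

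**(b) ⇔ (c).** Fix $(\omega,t)$. For $g,f\in D$ put
$$s(g,f)=\inf\{k\in\{1,2,\dots\}:\ 1+\langle f,x\rangle\le k(1+\langle g,x\rangle)\ \ K\text{-a.e.}\}.$$
A point $g$ is in the relative interior of $D$ if and only if, for each $f\in D$, there is $\delta>0$ with $g+\delta(g-f)\in D$ [Roc, Theorem 6.4]. The last inclusion reads
$$\delta(1+\langle f,x\rangle)<(1+\delta)(1+\langle g,x\rangle)\qquad K\text{-a.e.}$$
Thus $D$ is relatively open if and only if $s$ is finite on $D\times D$. The graph of $D$ and the function $s$ are jointly measurable in all their variables.

By the definition of the compensator, a $\mathcal P\otimes\mathcal B(\mathbb R^d)$-measurable condition holds a.s. at all jumps of $S$ if and only if it holds $K$-a.e. for $\lambda$-a.e. $(\omega,t)$. In particular, any $X,V\in\mathcal X_>$ have the form $X=\mathcal E(f\cdot S)$ and $V=\mathcal E(g\cdot S)$ with $f,g\in D$ $\lambda$-a.e. Moreover
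$$\frac XV=\frac{X_-}{V_-}\,\frac{1+\langle f,\Delta S\rangle}{1+\langle g,\Delta S\rangle}.$$
So $X/V$ has a finite predictable bound if and only if $s(g,f)<\infty$ $\lambda$-a.e. This proves (c) ⇒ (b).

If (c) fails, measurable selection gives predictable $f,g\in D$ with $s(g,f)=\infty$ on a predictable set of positive $\lambda$-measure. Shrink this set so that $f$ and $g$ are bounded on it, and set both to zero elsewhere. Then $\mathcal E(f\cdot S)$ and $\mathcal E(g\cdot S)$ belong to $\mathcal X_>$ and violate (b). ∎

## 7. Proof of Theorem 6

**(a) ⇒ (b).** Put $Y=Y^{P,V}$ and $y=EY_0$. Then $Y_T=U'(V_T)$ and $YV$ is a martingale.

We first check that $Y$ is a supermartingale deflator. Let $X\in\mathcal X_>$, $\rho=X/V$, $s<t$ and $F\in\mathcal F_s$. Follow $V$, but on $F$ switch all wealth into $X$ during $(s,t]$. The terminal wealth is $V_T(1_{F^c}+1_F\rho_t/\rho_s)$. With $dR=Y_TV_T\,dP/y$, optimality gives $E_R[1_F\rho_t/\rho_s]\le R(F)$. So $\rho$ is an $R$-supermartingale and $YX$ is a $P$-supermartingale. For general $X\in\mathcal X$, apply this to $(X+V)/2$.

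Let $\delta>0$. By (a) and $U'(0+)=\infty$, there is $L_\delta<\infty$ with
$$1\le U'(x)(\delta+L_\delta x)\qquad\text{for all }x>0.\tag{6}$$
Apply Theorem 2 with a parameter $\eta\in(0,1)$ to obtain $Z=GY$, for which $ZV$ is a martingale. The variable $\chi=G_T-(1-\eta)$ is nonnegative and satisfies
$$E[\chi Y_T]\le EZ_T\le y,\qquad E[\chi Y_TV_T]=\eta y .$$
By (6), $E\chi\le y(\delta+L_\delta\eta)$. Hence $\gamma:=EG_T\le1+y(\delta+L_\delta\eta)$.

Put $dQ=G_T\,dP/\gamma$. Choosing first $\delta$ and then $\eta$ small gives $dQ/dP\ge(1-\eta)/\gamma\ge1-\varepsilon$. For $X\in\mathcal X$,
$$E_Q[U'(V_T)X_T]=E[Z_TX_T]/\gamma\le y/\gamma ,$$
with equality for $X=V$. So $V$ is $U$-optimal under $Q$. If $(\zeta_t)$ is the density process of $Q$, Bayes' formula gives $Y^{Q,V}_t=Z_t/(\gamma\zeta_t)$. This is a local martingale deflator under $Q$.

**(b) ⇒ (c)** is immediate.

**(c) ⇒ (a).** Suppose (a) fails. Choose $x_n\ge1$ such that $y_n=1/U'(x_n)$ satisfies $y_n\ge2x_n$ and $x_n/y_n\to0$. On $\Omega=\{+,-\}\cup\mathbb N$, with all points charged, take a one-period market: $\mathcal F_t$ is trivial and $S_t=0$ for $t<T$. The terminal prices are $S_T=(\xi_1,\xi_2)$, where
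$$\xi_1(\pm)=\pm1,\qquad\xi_2(\pm)=-1,\qquad\xi_1(n)=2x_n,\qquad\xi_2(n)=y_n .$$
Identify wealth processes with their terminal values $1+h_1\xi_1+h_2\xi_2$. Since $x_n/y_n\to0$, nonnegativity forces $h_2\ge0$. Fix $\gamma\in(0,1/2)$ with
$$(1-\gamma)U'(2)>\gamma\max\{1,U'(1/2)\}.\tag{7}$$

*No $Q$ with $Q(+)\ge1-\gamma$ has the property in (c).* Suppose $V=1+h_1\xi_1+h_2\xi_2$ is $U$-optimal under such a $Q$ and its dual process is a local martingale deflator. In this market local martingales are martingales, and $1$, $1+\xi_1$, $1+\xi_2$ are all nonnegative. Hence
$$E_Q[U'(V)\xi_1]=E_Q[U'(V)\xi_2]=0.\tag{8}$$
Since $V(+)+V(-)=2-2h_2\le2$, we have $V(+)<2$. The equation for $\xi_1$ gives
$$Q(+)U'(V(+))\le Q(-)U'(V(-)).$$
As $Q(+)>Q(-)$, this implies $V(-)<V(+)$, that is, $h_1>0$. By (7) it also implies $V(-)<1/2$, that is, $h_1+h_2>1/2$. Therefore $V(n)\ge x_n$ for all $n$. The equation for $\xi_2$ in (8) now gives
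$$(1-\gamma)U'(2)\le Q(+)U'(V(+))\le\sum_nQ(n)U'(V(n))\,y_n\le Q(\mathbb N)\le\gamma,$$
which contradicts (7).

*Some $P$ with $P(+)\ge1-\gamma/2$ has a $U$-optimal process.* Choose $p_n>0$ with
$$\sum_np_n\big(1+U'(1)y_n\big)\le\min\{\gamma/4,\,U'(2)\}.$$
For $h\in(0,1)$ let $V=1+h\xi_1$, and put
$$p_+=1,\qquad p_-=\frac{U'(1+h)+\sum_n2x_np_nU'(V(n))}{U'(1-h)}\le\frac{U'(1)+U'(2)}{U'(1-h)} .$$
Take $h$ so close to $1$ that $p_-\le\gamma/4$, and let $P$ be proportional to $p$. Then $P(+)\ge1-\gamma/2$, the variable $U'(V)(1+|\xi_1|+|\xi_2|)$ is integrable, and
$$E[U'(V)\xi_1]=0,\qquad E[U'(V)\xi_2]\le0 .$$
Every nonnegative wealth has $h_2\ge0$, so $V$ is $U$-optimal under $P$.

Every $Q$ within distance $\gamma/2$ of $P$ has $Q(+)\ge1-\gamma$. Thus (c) fails. ∎
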